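\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\X}{\overline{X}}
\newcommand{\kb}{\overline{k}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\blk}{\par\medskip\noindent}

\begin{document}

\begin{center}
{\Large\bf On the decomposition and gluing formulas\\[2mm]
in arithmetic Dijkgraaf-Witten theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\footnotetext[0]{2010 Mathematics Subject Classification: 11R, 14F, 81T.\\
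Key words: arithmetic Chern-Simons invariant, Dijkgraaf-Witten partition
function, Artin-Verdier trace, Brauer group}

\vspace{.4cm}

\noindent
{\small Abstract: We give a short proof of the decomposition and gluing
formulas of Hirano, Kim and Morishita, over number fields which may have real
primes. The arithmetic Chern-Simons invariants with and without boundary are
both expressed by one sum over the primes of the field. In the closed case
this follows directly from the divisor sequence and the reciprocity law for
the Brauer group. The decomposition formula then amounts to regrouping the
sum. The proof needs neither Artin-Verdier duality nor cohomology with compact
support, and it removes the hypothesis on the primes dividing the order of the
coefficient group.}

{\small\bf
\begin{center}Contents.\end{center}
\noindent Introduction\\
1. Preliminaries on Galois cochains and the trace map\\
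2. Classical theory\\
3. Quantum theory\\
4. Decomposition and gluing formulas\\
References\par}

\sect{Introduction}

Arithmetic Chern-Simons theory, proposed by M. Kim ([Ki], [CKKPY]), carries
the gauge theory of Dijkgraaf and Witten ([DW]) from $3$-manifolds over to
number rings. Real primes were incorporated in [H] and [LP]. Hirano, J. Kim
and Morishita ([HKM]) then gave the theory the shape of a topological quantum
field theory. Their work culminates in a decomposition formula and a gluing
formula, and the aim of the present paper is a simpler proof of both.

Let $k$ be a number field containing a primitive $N$-th root of unity, let $G$
be a finite group and let $c\in Z^3(G,\Z/N\Z)$. For a finite set $S$ of finite
primes, let $\X_S$ be the complement of $S$ in the compactified spectrum
$\X_k$ of the ring of integers, and let
$V_S:=\bigsqcup_{\p\in S}{\rm Spec}(\mathcal{O}_\p)$. A $G$-valued Galois
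representation $\rho$ unramified outside $S$ has an invariant
$CS_{\X_S}(\rho)$, which lies in a $\Z/N\Z$-torsor determined by the local
restrictions $\rho_\p$ $(\p\in S)$. Summation over $\rho$ yields a partition
function $Z_{\X_S}$, and there are similar objects for $V_S$. For
$S=S_1\sqcup S_2$ and $\rho$ unramified outside $S_1$, the formulas in
question ([HKM; Theorems 5.2.1 and 5.2.4]) are
$$ CS_{\X_{S_1}}(\rho)\boxplus CS_{V_{S_2}}((\rho_\p)_{\p\in S_2})
   =CS_{\X_S}(\rho), \leqno{(0.1)}$$
$$ \langle Z_{\X_S},Z_{V_{S_2}^*}\rangle=Z_{\X_{S_1}}. \leqno{(0.2)}$$
It is assumed there that the primes dividing $N$ lie in $S_1$, or else that
$S_1$ is empty and they lie in $S_2$.

The difficulty is in the case $S_1=\emptyset$, because $CS_{\X_k}$ is defined
by the trace map in \'etale cohomology, while the other terms of (0.1) are
defined by Galois cochains. The proofs in [CKKPY; 4], [LP; 3] and [HKM; 5.2]
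connect the two through the cohomology with compact support of the complement
of $S$. They identify it with the cohomology of a mapping fiber of Galois
cochains, which rests on a comparison theorem between \'etale and Galois
cohomology. They must then follow the trace and the class of $c\circ\rho$
through this identification; in [HKM] the outcome of that step is stated
without derivation. The treatments in [LP] and [HKM] also invoke Artin-Verdier
duality and the Poitou-Tate sequence.

We work instead with the absolute Galois group of $k$. Write
$c\circ\rho=d\beta$ on this group, and let $o(\rho_v)$ be the unramified
solution of the same equation at a prime $v\notin S$. For every $S$, empty or
not, consider
$$ \Lambda_S(\rho):=\Bigl[\,\sum_{v\notin S}\inv_v(\beta_v-o(\rho_v))\,;\,
   (\beta_\p)_{\p\in S}\Bigr], \leqno{(0.3)}$$
that is, the point $(\beta_\p)_{\p\in S}$ of the torsor translated by the
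indicated sum. Formula (0.1) for $\Lambda$ holds by inspection. What has to be
proved is $\Lambda_\emptyset=CS_{\X_k}$, a statement which involves no
auxiliary set of primes. For this we solve $c\circ\rho=dw$ over $\X_k$ in a
resolution of the sheaf of rational functions, and write
$$ \beta_v-o(\rho_v)=(\beta_v-w)+(w-o(\rho_v)). \leqno{(0.4)}$$
The invariants of the first terms add up to $0$ by the reciprocity law. Those
of the second terms add up to the trace, by its definition. This proves (0.1)
and (0.2) in all the cases of [HKM]. If (0.3) is taken as the definition for
the remaining sets $S$, it proves them for arbitrary disjoint $S_1$ and $S_2$.

The idea of measuring a global trivialization against unramified local ones is
due to M. Kim ([Ki], [CKKPY]). The sum over all primes in (0.3) is modeled on
the cochain description of the Cassels-Tate pairing ([Mil; Chapter I, \S6]),
which Park and Park ([PP]) have related to arithmetic BF theory. The deduction
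of (0.2) from (0.1) is the counting argument of [HKM], written without
coordinates. Our contribution is the uniform formula (0.3) and its direct
comparison with the trace by (0.4).

Section 1 states the classical facts which we use. Section 2 recalls the
Chern-Simons functionals and shows that they are given by (0.3). Section 3
recalls the partition functions, and Section 4 derives the two formulas.

\blk
{\em Notation.} We fix $N>1$, a primitive $N$-th root of unity
$\zeta_N\in k\subset\mathbb{C}$, and $G$, $c$ as above. Put $A:=\Z/N\Z$. As a
coefficient module, $A$ is identified with $\mu_N$ by $m\mapsto\zeta_N^m$. As
a group of values, it is embedded in $\Q/\Z$ by $m\mapsto m/N$. Coefficient
modules are written additively, and cochains and homomorphisms are continuous.
The letter $v$ denotes any prime of $k$, $\p$ a finite prime, and $S,S_1,S_2$
finite sets of finite primes, possibly empty.

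\sect{1. Preliminaries on Galois cochains and the trace map}

This section lists the results quoted from class field theory, treats the
conjugate action on $c$, and recalls how the trace map is constructed.

\blk
{\bf 1.1. Galois cohomology.} Let $\Pi:={\rm Gal}(\kb/k)$. For each $v$, fix
an embedding $\kb\hookrightarrow\kb_v$, with decomposition group
$\Pi_v\subset\Pi$. Let $\tilde\Pi_v$ be the quotient of $\Pi_v$ by its inertia
group; it is $\widehat{\Z}$ for finite $v$ and trivial for infinite $v$. Let
$\Pi_S$ be the largest quotient of $\Pi$ unramified at all $v\notin S$,
infinite primes included. We write $\inv_v$ for the invariant map
${\rm Br}(k_v)\to\Q/\Z$, and also for its composite with the natural maps from
$H^2(\Pi_v,A)$, $H^2(\Pi_v,\kb^\times)$ and ${\rm Br}(k)$. We use the
following facts.

\blk
(1.1.1) $H^2(\tilde\Pi_v,A)=H^3(\tilde\Pi_v,A)=0$ for all $v$, since
$\tilde\Pi_v$ has cohomological dimension at most $1$. For finite $\p$, we
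have $H^3(\Pi_\p,A)=0$ and $\inv_\p:H^2(\Pi_\p,A)\simeq A$
([NSW; Theorem 7.1.8]).

\blk
(1.1.2) By the definition of $\inv_\p$, the invariant of a class coming from
$H^2(\tilde\Pi_\p,(k_\p^{\ur})^\times)$ is its image under the valuation in
$H^2(\tilde\Pi_\p,\Z)=\Q/\Z$ ([S; Chapitre XIII, \S3]).

\blk
(1.1.3) For $\xi\in{\rm Br}(k)$, almost all $\inv_v(\xi)$ vanish and
$\sum_v\inv_v(\xi)=0$ ([NSW; Theorem 8.1.17]).

\blk
(1.1.4) The restriction $H^3(\Pi,A)\to\prod_{v\ {\rm real}}H^3(\Pi_v,A)$ is
injective (Tate; see [NSW; 8.6.10 (ii)]).

\blk
{\bf 1.2. Conjugate action.} For $g\in G$ and $\alpha\in C^n(G,A)$, let
$(g.\alpha)(g_1,\dots,g_n):=\alpha(g^{-1}g_1g,\dots,g^{-1}g_ng)$, and put
$$ h_g(g_1,g_2):=c(g,g^{-1}g_1g,g^{-1}g_2g)-c(g_1,g,g^{-1}g_2g)+c(g_1,g_2,g).$$
The next lemma is known ([Ki; Appendices A, B], [HKM; 1.2]). It serves only to
make our objects $G$-equivariant. We prove it by the standard homotopy
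argument for free resolutions.

\blk
{\bf Lemma 1.2.1.} {\em For $g,g'\in G$, we have $g.c=c+dh_g$ and
$h_{gg'}\equiv h_g+g.h_{g'}$ modulo coboundaries.}

\blk
{\em Proof.} Let $(P,\partial)$, $P_n=\Z[G^{n+1}]$, be the standard free
resolution of $\Z$. Then $C^n(G,A)={\rm Hom}_G(P_n,A)$,
$d\alpha=\alpha\partial$ and $g.\alpha=\alpha r_g$, where
$r_g(x_0,\dots,x_n):=(x_0g,\dots,x_ng)$. The prism operator
$$ D_g(x_0,\dots,x_n):=\sum_{i=0}^n(-1)^i(x_0,\dots,x_i,x_ig,\dots,x_ng)$$
satisfies $\partial D_g+D_g\partial=r_g-1$, and $h_g=cD_g$. Since
$c\partial=0$, the first identity follows.

As $r_{gg'}=r_{g'}r_g$, the map $E:=D_{gg'}-D_g-D_{g'}r_g$ satisfies
$\partial E+E\partial=0$. Starting from $H_{-1}=0$, choose $G$-maps
$H_n:P_n\to P_{n+2}$ with $\partial H_n=E+H_{n-1}\partial$. This is possible
because $\partial$ kills the right side by induction, $P_n$ is free, and $P$
is exact in positive degrees. On $P_2$ we get
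$h_{gg'}-h_g-g.h_{g'}=cE=-d(cH_1)$. $\;\;\Box$

\blk
{\bf 1.3. The trace map.} We give $\X_k$ the Artin-Verdier topology ([Bi],
[AC; 2.1]). Its objects are the \'etale schemes over
${\rm Spec}(\mathcal{O}_k)$, each equipped with a set of infinite primes
unramified over $k$. For an abelian sheaf $\cE$, consider the groups $\cE(W)$,
where $W$ is connected and its function field is embedded in $\kb$ over $k$.
We denote their direct limit by

\smallskip
$\cE_{\kb}$, when $W$ runs over all such objects;

$\cE_v$, when $W$ runs over those containing the prime given by
$\kb\hookrightarrow\kb_v$;

$\cE_{\ur}$, when $W$ runs over the finite \'etale coverings of $\X_k$.

\smallskip\noindent
These are discrete modules over $\Pi$, $\tilde\Pi_v$ and $\Pi_\emptyset$
respectively, with natural maps $\cE_{\ur}\to\cE_v\to\cE_{\kb}$. The functors
$\cE_{\kb}$ and $\cE_v$ are stalks, so they are exact (for infinite $v$, see
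[Bi; Propositions 1.1, 1.2]).

The direct images on $\X_k$ of the sheaves of units, of non-zero rational
functions and of divisors form an exact sequence
$$ 0\longrightarrow\Gm\longrightarrow\cR
   \stackrel{\dv}{\longrightarrow}\cD\longrightarrow 0. \leqno{(1.3.1)}$$
Here $\cR_{\kb}=\kb^\times$, the stalk $\cR_\p\subset(k_\p^{\ur})^\times$ is
the multiplicative group of the inertia field, and
$\dv:\cR_\p\to\cD_\p=\Z$ is the valuation. Write
$x_v\in H^n(\tilde\Pi_v,\cE_v)$ for the restriction of $x\in H^n(\X_k,\cE)$ to
$v$. One has
$$ H^3(\X_k,\cR)=0,\qquad
   H^2(\X_k,\cD)\simeq\bigoplus_\p\Q/\Z;\ x\mapsto(x_\p). \leqno{(1.3.2)}$$
So the connecting map $\delta:H^2(\X_k,\cD)\to H^3(\X_k,\Gm)$ is surjective,
and the {\em trace map} $\tr:H^3(\X_k,\Gm)\to\Q/\Z$ is defined by
$$ \tr(\delta x)=\sum_\p x_\p \leqno{(1.3.3)}$$
([Bi; Propositions 2.5--2.7]; see also [AC; 2.2]).

Finally we recall the complexes which contain both Galois and \'etale
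cochains. For a profinite group $\Gamma$ and a complex $M$ of discrete
$\Gamma$-modules, let $C(\Gamma,M)$ be the total complex of $C^i(\Gamma,M^j)$,
with differential $d=d_\Gamma+(-1)^id_M$. An injective resolution $\cE\to I$
gives, for each $v$, a commutative square of complexes
$$ \begin{array}{ccc}
C(\Pi_\emptyset,I_{\ur}) & \longrightarrow & C(\Pi,I_{\kb})\\
\downarrow & & \downarrow\\
C(\tilde\Pi_v,I_v) & \longrightarrow & C(\Pi_v,I_{\kb}),
\end{array} \leqno{(1.3.4)}$$
functorial in the resolution. It has the following two properties.

\blk
(1.3.5) The three corners formed from stalks compute $H^*(\Pi,\cE_{\kb})$,
$H^*(\tilde\Pi_v,\cE_v)$ and $H^*(\Pi_v,\cE_{\kb})$, through the inclusions of
the ordinary cochain complexes. Indeed, stalks and the functors
$C^i(\Gamma,-)$ are exact.

\blk
(1.3.6) The upper left corner is the complex which defines the
Hochschild-Serre spectral sequence (cf. [H; 2.2]). It computes
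$H^*(\X_k,\cE)$ through the inclusion of $I(\X_k)$, the modules $I^j_{\ur}$
being acyclic. The inclusion of $C(\Pi_\emptyset,\cE_{\ur})$ induces the edge
maps $j_n:H^n(\Pi_\emptyset,\cE_{\ur})\to H^n(\X_k,\cE)$, and the left
vertical arrow induces $x\mapsto x_v$.

\sect{2. Classical theory}

We recall the prequantization bundles and the Chern-Simons functionals of
[HKM], and prove that the global functionals are given by (0.3). If $\rho$ is
a homomorphism from a profinite group to $G$, we put $\rho.g:=g^{-1}\rho g$. A
{\em primitive} for $\rho$ is an $A$-valued $2$-cochain $b$ with
$db=c\circ\rho$.

\blk
{\bf 2.1. Prequantization bundles.} Let $b$ be a primitive for $\rho$. Since
$(g.\alpha)\circ\rho=\alpha\circ(\rho.g)$, Lemma 1.2.1 shows that
$$ b.g:=b+h_g\circ\rho \leqno{(2.1.1)}$$
is a primitive for $\rho.g$, and that $(b.g).g'\equiv b.(gg')$ modulo
coboundaries. This operation commutes with restriction and inflation, and it
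does not change the difference of two primitives.

By (1.1.1), an unramified $\rho_v:\Pi_v\to G$ has a primitive inflated from
$\tilde\Pi_v$, unique up to a coboundary. We denote it by $o(\rho_v)$.
Uniqueness gives
$$ o(\rho_v).g\equiv o(\rho_v.g)\quad\mbox{modulo coboundaries}.
   \leqno{(2.1.2)}$$

Let $\cF_S:=\prod_{\p\in S}{\rm Hom}(\Pi_\p,G)$, with the diagonal action of
$G$. For $\rho_S=(\rho_\p)\in\cF_S$, let $\cL_S(\rho_S)$ be the set of symbols
$[m;(b_\p)_{\p\in S}]$, where $m\in A$ and $b_\p$ is a primitive for
$\rho_\p$, subject to
$$ [m;(b_\p)]=[m';(b'_\p)]\iff
   m-m'+\sum_{\p\in S}\inv_\p(b_\p-b'_\p)=0. \leqno{(2.1.3)}$$
It is non-empty by (1.1.1), and translation of $m$ makes it an $A$-torsor.
Letting $G$ act on each $b_\p$ by (2.1.1), we obtain a $G$-equivariant
principal $A$-bundle $\cL_S$ over $\cF_S$, the {\em prequantization bundle}.
For $S=S_1\sqcup S_2$, there is a $G$-equivariant sum
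$\cL_{S_1}\times\cL_{S_2}\to\cL_S$,
$$ [m_1;(b_\p)_{\p\in S_1}]\boxplus[m_2;(b_\p)_{\p\in S_2}]
   :=[m_1+m_2;(b_\p)_{\p\in S}]. \leqno{(2.1.4)}$$
We have $\cL_\emptyset=A$, and for $S\ne\emptyset$ every element can be
written with $m=0$. So these are the bundles and the sum of
[HKM; 2.1, 4.3, 4.4].

\blk
{\bf 2.2. Chern-Simons functionals.} Let $\cF_{V_S}\subset\cF_S$ consist of
the tuples of unramified homomorphisms. The functional for $V_S$ is
$$ CS_{V_S}(\rho_S):=[0;(o(\rho_\p))_{\p\in S}]\qquad(\rho_S\in\cF_{V_S}).
   \leqno{(2.2.1)}$$
It is $G$-equivariant by (2.1.2).

We regard $\cF_{\X_S}:={\rm Hom}(\Pi_S,G)$ as the set of $\rho:\Pi\to G$
unramified outside $S$. A subscript $v$ on a homomorphism or a cochain of
$\Pi$ denotes its restriction to $\Pi_v$. The functional for $\X_S$ is defined
in [HKM; 2.2, 4.3] in two cases.

\blk
(i) {\em $S$ contains the primes dividing $N$.} Then $H^3(\Pi_S,A)=0$
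([NSW; Proposition 8.3.18, Theorem 10.6.7]). One chooses a primitive $\beta$
for $\rho$ inflated from $\Pi_S$ and sets
$$ CS_{\X_S}(\rho):=[0;(\beta_\p)_{\p\in S}]. \leqno{(2.2.2)}$$
This vanishing theorem is needed for the definition to make sense, and we make
no other use of it.

\blk
(ii) {\em $S$ is empty}, so that $\X_S=\X_k$. One pairs
$j_3[c\circ\rho]\in H^3(\X_k,A)$ with the map $A\to\Gm$ given by $\zeta_N$,
that is, one pushes it to $H^3(\X_k,\Gm)$ and takes the trace. As $j_3$ is
natural in the sheaf, we may view $c\circ\rho$ as a cocycle of $\Pi_\emptyset$
with values in $(\Gm)_{\ur}$ and write
$$ CS_{\X_k}(\rho):=\tr(j_3[c\circ\rho]). \leqno{(2.2.3)}$$

Now let $S$ be arbitrary. For $\rho\in\cF_{\X_S}$ and a primitive
$\beta\in C^2(\Pi,A)$ for $\rho$, we set
$$ \Lambda_S(\rho):=\Bigl[\,\sum_{v\notin S}\inv_v(\beta_v-o(\rho_v))\,;\,
   (\beta_\p)_{\p\in S}\Bigr]\in\cL_S((\rho_\p)_{\p\in S}). \leqno{(2.2.4)}$$

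\blk
{\bf Lemma 2.2.5.} (1) {\em A primitive $\beta$ exists, and the sum in
$(2.2.4)$ is finite.}\\
(2) {\em $\Lambda_S(\rho)$ does not depend on $\beta$, and
$\Lambda_S(\rho.g)=\Lambda_S(\rho).g$ for $g\in G$.}

\blk
{\em Proof.} (1) At each real prime $v$, the homomorphism $\rho_v$ is
unramified and so has the primitive $o(\rho_v)$. Hence $\beta$ exists by
(1.1.4). Both $\rho$ and $\beta$ are inflated from a finite Galois extension
of $k$. If $v$ is unramified in it, then $\beta_v$ is a choice of $o(\rho_v)$,
and the term at $v$ is zero.

(2) Adding a cocycle of class $\xi$ to $\beta$ translates $\Lambda_S(\rho)$ by
$\sum_v\inv_v(\xi)$, the sum being over all primes by (2.1.3). This is zero by
(1.1.3). For $\rho.g$, use the primitive $\beta.g$. By (2.1.1) and (2.1.2),
the sum in (2.2.4) is unchanged, while $\beta_\p$ becomes $\beta_\p.g$.
$\;\;\Box$

\blk
{\bf Theorem 2.2.6.} {\em In both cases {\rm (i)} and {\rm (ii)}, we have
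$CS_{\X_S}=\Lambda_S$.}

\blk
{\em Proof.} Case (i). Take $\beta$ inflated from $\Pi_S$. Then $\beta_v$ is a
choice of $o(\rho_v)$ for every $v\notin S$, and (2.2.4) reduces to (2.2.2).

Case (ii). Choose an exact sequence
$0\to I\to J\stackrel{\dv}{\to}Q\to0$ of injective resolutions of (1.3.1). It
splits in each degree, so
$$ 0\longrightarrow C(\Pi_\emptyset,I_{\ur})\longrightarrow
   C(\Pi_\emptyset,J_{\ur})\stackrel{\dv}{\longrightarrow}
   C(\Pi_\emptyset,Q_{\ur})\longrightarrow0 $$
is exact. By (1.3.6), its cohomology sequence is that of (1.3.1), and the
cocycle $c\circ\rho$ of the first complex represents $j_3[c\circ\rho]$. Since
$H^3(\X_k,\cR)=0$, the middle complex has an element $w$ of degree $2$ with
$$ dw=c\circ\rho. $$
Then $\dv(w)$ is a cocycle, and its class $x\in H^2(\X_k,\cD)$ satisfies
$\delta x=j_3[c\circ\rho]$. We have $x_v=0$ for infinite $v$, as $\tilde\Pi_v$
is trivial. Thus (1.3.3) gives
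$$ CS_{\X_k}(\rho)=\sum_v x_v. $$

Now consider the square (1.3.4) for $J$, and keep the letter $w$ for the image
of $w$ in each corner. The cochains $w$, $\beta$ and $o(\rho_v)$ all have
coboundary $c\circ\rho$. By (1.3.5), their differences therefore define
classes
$$ \xi:=[\beta-w]\in H^2(\Pi,\kb^\times)={\rm Br}(k),\qquad
   \omega_v:=[w-o(\rho_v)]\in H^2(\tilde\Pi_v,\cR_v). $$
The values of $o(\rho_v)$ are roots of unity, so $\dv(o(\rho_v))=0$ and
$\dv(\omega_v)=x_v$. Hence the image of $\omega_v$ in
$H^2(\Pi_v,\kb^\times)$ has invariant $x_v$. This is (1.1.2) for finite $v$,
and $\omega_v=0$ for infinite $v$. In the lower right corner we have
$\beta_v-o(\rho_v)=(\beta_v-w)+(w-o(\rho_v))$, whence
$$ \inv_v(\beta_v-o(\rho_v))=\inv_v(\xi)+x_v. $$
Summing over all $v$ and using (1.1.3), we obtain
$\Lambda_\emptyset(\rho)=\sum_vx_v=CS_{\X_k}(\rho)$. $\;\;\Box$

\blk
For the sets $S$ not covered by (i) or (ii), we define $CS_{\X_S}:=\Lambda_S$.

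\blk
{\bf Remark 2.2.7.} The sign of the trace map plays the role of an orientation
of $\X_k$. The normalization (1.3.3) leads to the sign in the formulas of
[HKM]. The opposite one replaces $CS_{\X_k}$ by its negative and leads to the
sign in [CKKPY] and [LP].

\sect{3. Quantum theory}

We describe the quantum objects of [HKM] without trivializing the bundles. Let
$F$ be a subfield of $\mathbb{C}$ containing $\zeta_N$. The sums below are
finite. Indeed, $\cF_S$ is finite because $k_\p$ has finitely many extensions
of each degree, and $\cF_{\X_S}$ is finite by Hermite's theorem.

\blk
{\bf 3.1. Quantum spaces.} Let $L_S(\rho_S)$ be the $F$-line spanned by
symbols $\zeta_N^{\ell}$ $(\ell\in\cL_S(\rho_S))$ with the relations
$\zeta_N^{\ell+m}=\zeta_N^m\zeta_N^{\ell}$ $(m\in A)$. Let $\zeta_N^{-\ell}$
denote the basis of the dual line which is dual to $\zeta_N^{\ell}$. These
lines form $G$-equivariant line bundles $L_S$ and $L_{S^*}$ over $\cF_S$. The
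{\em quantum spaces} $\cH_S$ and $\cH_{S^*}$ consist of their $G$-equivariant
sections.

For $S=S_1\sqcup S_2$, the rule
$$ \zeta_N^{\ell_1\boxplus\ell_2}\cdot\zeta_N^{-\ell_2}:=\zeta_N^{\ell_1}
   \leqno{(3.1.1)}$$
is compatible with translation of $\ell_1$ and $\ell_2$ and with the action of
$G$. So it defines equivariant bilinear maps
$L_S(\rho_{S_1},\rho_{S_2})\times L_{S_2^*}(\rho_{S_2})\to
L_{S_1}(\rho_{S_1})$. Since $G$ permutes $\cF_{S_2}$, we get the {\em gluing
pairing} $\cH_S\times\cH_{S_2^*}\to\cH_{S_1}$,
$$ \langle\theta,\theta'\rangle(\rho_{S_1}):=\#G\sum_{\rho_{S_2}\in\cF_{S_2}}
   \theta(\rho_{S_1},\rho_{S_2})\cdot\theta'(\rho_{S_2}). \leqno{(3.1.2)}$$

\blk
{\bf 3.2. Partition functions.} Let $\cF_{\X_S}(\rho_S)$ be the set of
$\rho\in\cF_{\X_S}$ with $(\rho_\p)_{\p\in S}=\rho_S$. The {\em partition
functions} of $\X_S$ and of $V_S$ with reversed orientation are
$$ Z_{\X_S}(\rho_S):=\frac1{\#G}\sum_{\rho\in\cF_{\X_S}(\rho_S)}
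   \zeta_N^{CS_{\X_S}(\rho)}, \leqno{(3.2.1)}$$
$$ Z_{V_S^*}(\rho_S):=\left\{\begin{array}{ll}
   \dfrac1{\#G}\,\zeta_N^{-CS_{V_S}(\rho_S)} & (\rho_S\in\cF_{V_S}),\\[3mm]
   0 & (\rho_S\notin\cF_{V_S}).\end{array}\right. \leqno{(3.2.2)}$$
Both functionals are $G$-equivariant, so $Z_{\X_S}\in\cH_S$ and
$Z_{V_S^*}\in\cH_{S^*}$.

To recover the notation of [HKM], choose sections $s_i$ of $\cL_{S_i}$, put
$s:=s_1\boxplus s_2$, and use the bases $\zeta_N^{\pm s_i}$ and $\zeta_N^{s}$.
Then (3.1.1) becomes multiplication in $F$, and our (3.1.2), (3.2.1), (3.2.2)
become the definitions (5.2.3), (3.2.1), (5.1.6) of [HKM]. The sum in the last
of these has at most one term, because $\Pi_\p\to\tilde\Pi_\p$ is surjective.

\sect{4. Decomposition and gluing formulas}

Let $S_1$ and $S_2$ be any disjoint finite sets of finite primes, and put
$S:=S_1\sqcup S_2$. Under the hypotheses of [HKM; 5.2], each of $S_1$ and $S$
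falls under case (i) or (ii) of 2.2. The two theorems below therefore contain
Theorems 5.2.1 and 5.2.4 of [HKM].

\blk
{\bf 4.1. Chern-Simons invariants.} In our notation $\cF_{\X_{S_1}}$ is the
subset of $\cF_{\X_S}$ consisting of the homomorphisms unramified at $S_2$.
The composites written $\rho\circ\eta_S$ and $\rho\circ u_\p$ in [HKM] are
thus simply $\rho$ and $\rho_\p$.

\blk
{\bf Theorem 4.1.1} ({\em Decomposition formula}). {\em Every
$\rho\in\cF_{\X_{S_1}}$ satisfies}
$$ CS_{\X_{S_1}}(\rho)\boxplus CS_{V_{S_2}}((\rho_\p)_{\p\in S_2})
   =CS_{\X_S}(\rho). $$

\noindent
{\em Proof.} By Theorem 2.2.6, we may compute both global terms from (2.2.4),
with the same primitive $\beta$. Put $m_v:=\inv_v(\beta_v-o(\rho_v))$ for
$v\notin S_1$. The two sides are
$$ \Bigl[\sum_{v\notin S_1}m_v\,;\,(\beta_\p)_{\p\in S_1},
   (o(\rho_\p))_{\p\in S_2}\Bigr]\quad\mbox{and}\quad
   \Bigl[\sum_{v\notin S}m_v\,;\,(\beta_\p)_{\p\in S_1},
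   (\beta_\p)_{\p\in S_2}\Bigr], $$
and these are equal by (2.1.3). $\;\;\Box$

\blk
{\bf 4.2. Partition functions.} It remains to sum Theorem 4.1.1 over $\rho$.

\blk
{\bf Theorem 4.2.1} ({\em Gluing formula}). {\em In $\cH_{S_1}$ we have}
$$ \langle Z_{\X_S},Z_{V_{S_2}^*}\rangle=Z_{\X_{S_1}}. $$

\noindent
{\em Proof.} Fix $\rho_{S_1}$, and insert (3.2.1) and (3.2.2) into (3.1.2).
The result is a sum over the $\rho\in\cF_{\X_S}$ which restrict to
$\rho_{S_1}$ and are unramified at $S_2$, that is, over
$\cF_{\X_{S_1}}(\rho_{S_1})$. By Theorem 4.1.1 and (3.1.1), the term of $\rho$
is
$$ \frac1{\#G}\,\zeta_N^{CS_{\X_S}(\rho)}\cdot
   \zeta_N^{-CS_{V_{S_2}}((\rho_\p)_{\p\in S_2})}
   =\frac1{\#G}\,\zeta_N^{CS_{\X_{S_1}}(\rho)}. $$
So the sum is $Z_{\X_{S_1}}(\rho_{S_1})$. $\;\;\Box$

\vspace{.8cm}
\noindent{\bf References}
\begin{flushleft}
{[AC]} E. Ahlqvist, M. Carlson, The \'etale cohomology ring of the ring of
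integers of a number field. arXiv:1803.08437.\\
{[Bi]} M. Bienenfeld, An \'etale cohomology duality theorem for number fields
with a real embedding. Trans. Amer. Math. Soc. {\bf 303} (1987), 71--96.\\
{[CKKPY]} H.-J. Chung, D. Kim, M. Kim, J. Park, H. Yoo, Arithmetic
Chern-Simons theory II (with an appendix by B. Noohi). arXiv:1609.03012.\\
{[DW]} R. Dijkgraaf, E. Witten, Topological gauge theories and group
cohomology. Commun. Math. Phys. {\bf 129} (1990), 393--429.\\
{[H]} H. Hirano, On mod $2$ arithmetic Dijkgraaf-Witten invariants for certain
real quadratic number fields. arXiv:1911.12964.\\
{[HKM]} H. Hirano, J. Kim, M. Morishita, On arithmetic Dijkgraaf-Witten
theory. arXiv:2106.02308.\\
{[Ki]} M. Kim, Arithmetic Chern-Simons theory I. arXiv:1510.05818.\\
{[LP]} J. Lee, J. Park, Arithmetic Chern-Simons theory with real places.
arXiv:1905.13610.\\
{[Mil]} J. S. Milne, Arithmetic Duality Theorems. Second edition, BookSurge,
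2006.\\
{[NSW]} J. Neukirch, A. Schmidt, K. Wingberg, Cohomology of Number Fields.
Second edition, Grundlehren Math. Wiss. {\bf 323}, Springer, 2008.\\
{[PP]} Jeehoon Park, Junyeong Park, Arithmetic BF theory and the Cassels-Tate
pairing. arXiv:2602.19621.\\
{[S]} J.-P. Serre, Corps Locaux. Hermann, 1968.
\end{flushleft}

\end{document}
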